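\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\e{\varepsilon}
\newcommand\eps{\epsilon}
\newcommand\ph{\varphi}
\newcommand\pa{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Multi-bubbles for critical gKdV by matched expansions]{Multi-bubble solutions of the critical gKdV equation \\ by matched expansions}
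\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combet and Martel showed that the mass critical generalized Korteweg--de~Vries equation
$\pa_t u+\pa_x(\pa_{xx}u+u^5)=0$ has solutions which blow up as $t\downarrow0$ by concentrating $K$ bubbles,
with prescribed signs and prescribed distinct scales $\lambda_k(t)\sim\ell_kt$.
We give a short proof of their theorem, with an error $O(t)$ in $H^1$ instead of $t^{1/22}$.
The equation is first solved to infinite order by matching formal series, one bubble after the other.
A single Gronwall inequality then leads to an exact solution.
The proof does not use the minimal mass blow up solution, virial coercivity, or a topological argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

This article deals with finite time blow up for the quintic, or mass critical, Korteweg--de~Vries equation
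\begin{equation}\label{kdv}
\mathrm{(gKdV)}\qquad \cE(u):=\pa_tu+\pa_x(\pa_{xx}u+u^5)=0,\qquad x\in\R .
\end{equation}
We use the following form of the local theory of Kenig, Ponce and Vega~\cite{KPV}.
For $s>0$, data in $H^s$ generate a solution, unique in a suitable class, for a time which depends only on their $H^s$ norm.
This solution depends continuously on the data in $H^s$ and keeps any additional Sobolev regularity of the data.
In particular, an $H^1$ solution can be continued as long as its $H^1$ norm is bounded.
Its mass $\|u\|_{L^2}^2$ and its energy
\[
E(u)=\frac12\int(\pa_xu)^2-\frac16\int u^6
\]
do not depend on time. A \emph{bubble} is a rescaled and translated copy of $\pm Q$, where
\[
Q(y)=3^{\frac14}\cosh^{-\frac12}(2y),\qquad Q''+Q^5=Q,\qquad E(Q)=0 .
\]

\begin{theorem}\label{thm:main}
Let $K\geq1$, $\ell_1>\cdots>\ell_K>0$ and $\eps_1,\ldots,\eps_K\in\{\pm1\}$.
For some $T_0,C>0$, equation~\eqref{kdv} has a solution $u\in\cC((0,T_0],H^1)$ which satisfies, on $(0,T_0]$,
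\begin{equation}\label{main1}
\bigg\|u(t)-\sum_{k=1}^K\frac{\eps_k}{\lambda_k^{\frac12}(t)}Q\bigg(\frac{\cdot-x_k(t)}{\lambda_k(t)}\bigg)\bigg\|_{H^1}\leq Ct,
\end{equation}
with
\begin{equation}\label{main2}
|\lambda_k(t)-\ell_kt|\leq Ct^2,\qquad |x_k(t)+\ell_k^{-2}t^{-1}|\leq C .
\end{equation}
Its mass is $K\|Q\|_{L^2}^2$ and its energy is
\begin{equation}\label{main3}
E(u)=\frac1{16}\|Q\|_{L^1}^2\sum_{k=1}^K\ell_k\bigg(1+2\sum_{j=1}^{k-1}\eps_k\eps_j\sqrt{\frac{\ell_k}{\ell_j}}\bigg)>0 .
\end{equation}
\end{theorem}

For $K\geq2$, this is the main theorem of Combet and Martel~\cite{CM2}, where the three right-hand sides
in~\eqref{main1}--\eqref{main2} are $t^{1/22}$, $t^{23/22}$ and $t^{-21/22}$.
Those bounds follow from ours by decreasing $T_0$.
The purpose of this article is to give a simpler proof.
Apart from the local theory, the only result that it quotes is the classical Lemma~\ref{lem:L} on the operator linearized at $Q$.

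\subsection{Previous results on blow up for critical (gKdV)}

Martel, Merle and Rapha\"el described the flow near $Q$ in~\cite{MMR1},
constructed the minimal mass blow up solution $S$ (the case of one bubble) in~\cite{MMR2},
and showed in~\cite{MMR3} how a power-like tail in front of a bubble affects its concentration.
Combet and Martel~\cite{CM1} obtained sharp asymptotics for $S$, and in particular found that it has a tail
$-\frac12\|Q\|_{L^1}|x|^{-3/2}$ on its left.

Their proof in~\cite{CM2} superposes $K$ modulated copies of $S$, with corrections for the effect of these tails,
and so depends on both~\cite{MMR2} and~\cite{CM1}.
The remainder is then controlled by $K$ mixed energy--virial functionals, through a hierarchy of bootstrap exponents,
and the unstable parameters are selected by Brouwer's theorem.
We take from~\cite{CM2} the picture of bubbles interacting through fixed tails $\alpha|x|^{-3/2}$, but none of its estimates.

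More recently, other strongly interacting regimes were constructed by Lan and Yuan~\cite{LY1,LY2},
and new blow up rates for one bubble by Manatova~\cite{Man} and by Martel and Pilod~\cite{MP}.
We do not know of another proof of the theorem of~\cite{CM2}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

In Section~\ref{sec:approx}, we construct a function $V$ such that $\cE(V)$ vanishes to infinite order at $t=0$.
Between two bubbles, $V$ is given by a series in $|x|^{-1}$. Near a bubble, it is given by a series in $t^2$ in the rescaled variable.
One algebraic statement, Proposition~\ref{prop:cross}, takes the series on the right of a bubble
and produces the trajectory of the bubble, its profile, and the series on its left.
We apply it $K$ times, starting from zero.
The first solvability condition in its proof holds identically.
All the others are linear differential equations in $\log t$ with constant coefficients and polynomial sources,
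and these always have polynomial solutions.

In Section~\ref{sec:proof}, we show that a suitable squared distance $\cF$ between a solution and $V$ satisfies
\[
\dot\cF\leq\frac{C_0}t\,\cF+O(t^\infty).
\]
The size of $C_0$ is irrelevant, because the loss $t^{-C_0}$ is absorbed by the source.
Thus no term of $\dot\cF$ needs a sign, and stable and unstable parameters are treated alike.
The functional $\cF$ is a weighted linearized energy.
Its degenerate directions are handled by a linear decomposition,
and by localizing the conservation laws of $E(u)$ and of $\int u$ around each bubble.

\subsection{Previous results for related models}

The two steps adapt known ideas.
Expansions to all orders of a slowly varying KdV soliton, together with the shelf that it leaves behind,
go back to Maslov and Omel'yanov~\cite{MO}.
Profiles of polynomial growth were also used by Martel and Merle~\cite{MMcol} to describe collisions.
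Absorbing a polynomial loss by a source which vanishes to high order is the method of Bourgain and Wang~\cite{BW}
for the mass critical Schr\"odinger equation, and of Krieger, Schlag and Tataru~\cite{KST} for wave maps.
It is combined with matched expansions by Ortoleva and Perelman~\cite{OP},
and with a summation of all orders by Shao, Wei and Zhang~\cite{SWZ}.

The construction of a multi-bubble as a limit of solutions with uniform estimates is due to Merle~\cite{Me}.
Our weighted energy and our compactness argument follow the work on (gKdV) multi-solitons
of Martel, Merle and Tsai~\cite{MMT} and of Martel~\cite{Ma}.
The use of $L^1$ type quantities to control the scale of a critical bubble comes from~\cite{MMjmpa}.

\subsection{Notation}

We write $\la f,g\ra=\int fg$, $\cS$ for the Schwartz space, and
\[
\Lambda=\tfrac12+y\pa_y,\qquad L=-\pa_{yy}+1-5Q^4,\qquad D=t\pa_t,\qquad \Gamma(v,h)=(v+h)^5-v^5-5v^4h .
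\]
We fix smooth functions $\chi,\Theta:\R\to[0,1]$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $[-2,2]$,
$\Theta=1$ on $(-\infty,-1]$ and $\Theta=0$ on $[1,\infty)$.

Throughout, $t>0$ is small, and $O(t^\infty)$ means $O(t^N)$ for every $N$.
Implicit constants may depend on the $\ell_k$, on the number of derivatives and on the order of an expansion.
The Sobolev norms at scale $t$ are defined by
\[
\|f\|_{H^m_t}^2=\sum_{i=0}^mt^{2i}\|\pa_x^if\|_{L^2}^2,\qquad\text{so that}\qquad \|f\|_{L^\infty}\lesssim t^{-\frac12}\|f\|_{H^1_t}.
\]
We denote by $O_m(A)$ any function of $x$ whose $H^m_t$ norm is $O(A)$.

\section{The approximate solution}\label{sec:approx}

\subsection{Properties of the linearized operator}

The first lemma goes back to Weinstein~\cite{W}. In this form, it is part of~\cite[Lemma~2.1]{MMR1}.

\begin{lemma}\label{lem:L}
The operator $L:H^2\to L^2$ has kernel $\R Q'$ and range $\{Q'\}^\perp$, and $L\Lambda Q=-2Q$.
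There are $c,C>0$ such that, for all $f\in H^1$,
\begin{equation}\label{coer}
\la Lf,f\ra\geq c\|f\|_{H^1}^2-C\big(\la f,Q\ra^2+\la f,\Lambda Q\ra^2+\la f,y\Lambda Q\ra^2\big).
\end{equation}
\end{lemma}

If $f\in H^2$ and $Lf\in\cS$, then $f$ belongs to every $H^m$, and so $f=(1-\pa_{yy})^{-1}(Lf+5Q^4f)\in\cS$.
Note also that $\la\Lambda Q,Q\ra=0$ and $\int\Lambda Q=-\frac12\|Q\|_{L^1}$.

Let $\cZ$ be the space of functions
\[
f=\Theta f^-+(1-\Theta)f^++f^\circ,\qquad f^\pm\text{ polynomials},\quad f^\circ\in\cS .
\]
This decomposition is unique. The space $\cZ$ is stable under products, $\pa_y$, $\Lambda$ and taking primitives.
The maps $f\mapsto f^\pm$ commute with the first three of these operations.

\begin{lemma}\label{lem:Z}\leavevmode
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $g\in\cZ$ with $\la g,Q\ra=0$, and let $c\in\R$. There is a unique $f\in\cZ$ such that
\[
(Lf)'=g,\qquad\la f,Q'\ra=0,\qquad f^+(0)=c .
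\]
\item Let $f\in\cZ$ satisfy $(Lf)'=-\gamma\Lambda Q$, with $\gamma\in\R$. Then $f^\pm$ are constants, and
\begin{gather}
f^+-f^-=\frac\gamma2\|Q\|_{L^1},\qquad 4\gamma\la f,Q\ra=(f^+)^2-(f^-)^2,\label{jump}\\
\big\la\gamma(2-\Lambda)f+10(Q^3f^2)',Q\big\ra=0 .\label{flux}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h$ be a primitive of $g$. Since $1-\pa_{yy}$ is a bijection on polynomials, there is $f_1\in\cZ$ with $h-Lf_1\in\cS$.
Adding a constant to $h$ adds the same constant to $f_1^+$, so we may assume $f_1^+(0)=c$.
As $\la h-Lf_1,Q'\ra=-\la g,Q\ra=0$, we have $h-Lf_1=Lf_2$ with $f_2\in\cS$.
We obtain $f$ by adding a multiple of $Q'$ to $f_1+f_2$.
If $g=0$ and $c=0$, then $Lf$ is a constant, equal to $f^+$ and to $f^-$. This constant is zero, so $f\in\cS\cap\ker L$ and $f=0$.

(ii) The function $Lf$ has finite limits at $\pm\infty$, and the polynomials $f^\pm$ are equal to these limits.
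Let $d=\frac12(f^+)^2-\frac12(f^-)^2$. Integrating the equation against $1$, $Lf$ and $f$, we find
\[
f^+-f^-=\frac\gamma2\|Q\|_{L^1},\qquad d=2\gamma\la f,Q\ra,\qquad d-10\int Q^3Q'f^2=\gamma\la\Lambda f,Q\ra .
\]
This gives~\eqref{jump} and~\eqref{flux}.
\end{proof}

Let $P$ and $Y$ be the functions given by (i) for $(g,c)=(\Lambda Q,0)$ and $(g,c)=(0,1)$, respectively.
Applying~\eqref{jump} to $-P$, we get
\begin{equation}\label{PQ}
\la P,Q\ra=\frac1{16}\|Q\|_{L^1}^2\neq0 .
\end{equation}
The profiles $P$ and $Y-1$ appear in~\cite{MMR1,MMR3}, and~\eqref{flux} is a compact form of the flux computations made there.

\subsection{Formal expansion across one bubble}

All the series in this subsection are formal.

\smallskip
\emph{Outer series.} We call \emph{tail} a formal solution of $\cE(f)=0$ of the form
\begin{equation}\label{tail}
f=\sum_{j\geq1}\sum_{n\geq0}t^n|x|^{\frac12-2j-3n}c_{j,n}(\log|x|),\qquad x<0,
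\end{equation}
where the $c_{j,n}$ are polynomials and $c_{1,0}$ is a constant.
The equation reads $f=f|_{t=0}-\int_0^t\pa_x(\pa_{xx}f+f^5)$.
In this integral, a term of index $(j,n)$ produces a term of index $(j,n+1)$,
and a product of five terms of indices $(j_i,n_i)$ produces a term of index $(\sum j_i-2,\sum n_i+1)$.
By induction on $n$, \emph{each choice of $(c_{j,0})_{j\geq1}$, with $c_{1,0}$ constant, defines exactly one tail,
and $c_{j,n}$ depends only on $c_{1,0},\ldots,c_{j,0}$.}

\smallskip
\emph{Inner series.} Let $\sigma=\log t$. A \emph{series with coefficients in} a vector space $B$ is an expression
$g=\sum_{j\geq0}t^{2j}g_j(\sigma)$, where each $g_j$ is a $B$-valued polynomial.
The operator $D$ acts by $(Dg)_j=(\pa_\sigma+2j)g_j$.

Fix $\ell>0$ and $\eps\in\{\pm1\}$. To a real series $\xi$ with $\xi_0=\ell^{-2}$, we associate
\begin{equation}\label{traj}
x_*=-t^{-1}\xi,\qquad\mu=(\xi-D\xi)^{-\frac12},\qquad\lambda=t\mu,\qquad\beta=\lambda^2\dot\lambda=\tfrac13t^2(D+3)\mu^3 .
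\end{equation}
Thus $\dot x_*=\lambda^{-2}$, $\mu_0=\ell$, $\beta_0=0$ and $\beta_1=\ell^3$.
If $x=x_*+\lambda y$ and $v(t,x)=\eps\lambda^{-1/2}w(t,y)$, then
\begin{equation}\label{inner}
\cE(v)=\eps\lambda^{-\frac72}\cI(w),\qquad \cI(w):=t^2\mu^3Dw-\beta\Lambda w+\pa_y(\pa_{yy}w-w+w^5).
\end{equation}
In these variables, a tail $f$ becomes
\begin{equation}\label{hat}
\hat f:=\eps\lambda^{\frac12}f(t,x_*+\lambda y)=\eps\mu^{\frac12}\sum_{j,n}t^{2j+4n}X^{\frac12-2j-3n}c_{j,n}(\log X-\sigma),
\qquad X=\xi-t^2\mu y .
\end{equation}
By Taylor expansion at $X=\ell^{-2}$ and $\mu=\ell$, this is a series whose coefficients are polynomials in~$y$.
The substitution respects products and the chain rule, and each power of $y$ comes with a factor $t^2$. Hence
\begin{equation}\label{hat2}
\cI(\hat f)=0,\qquad\hat f_0=0,\qquad\hat f_1=\eps\ell^{\frac72}c_{1,0},\qquad\deg_y\hat f_j\leq j-1 .
\end{equation}

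\begin{proposition}[Crossing one bubble]\label{prop:cross}
For every tail $f$, there exist a real series $\xi$ with $\xi_0=\ell^{-2}$, a series $W$ with coefficients in $\cZ$, and a tail $g$, such that
\[
\cI(W)=0,\qquad W_0=Q,\qquad W^+=\hat f,\qquad W^-=\hat g .
\]
Moreover, $W_1$ does not depend on $\sigma$, and $(LW_1)'=-\ell^3\Lambda Q$.
\end{proposition}

\begin{proof}
\textbf{Construction of $\xi$ and $W$.} With $W_0=Q$, we have
\[
\cI(W)=R-\beta\Lambda Q-\pa_yL(W-Q),\qquad R=t^2\mu^3DW-\beta\Lambda(W-Q)+\pa_y\Gamma(Q,W-Q),
\]
and $R_0=R_1=0$. For every $j\geq1$, we solve
\begin{equation}\label{orderj}
(LW_j)'=R_j-\beta_j\Lambda Q,\qquad\la W_j,Q'\ra=0,\qquad W_j^+|_{y=0}=\hat f_j|_{y=0}.
\end{equation}
Note that $\beta_j$ and $\hat f_j$ depend only on $\xi_0,\ldots,\xi_{j-1}$,
and that $R_{j+1}$ depends only on these and on $W_1,\ldots,W_j$.
At step $j$, we determine $\xi_{j-1}$ and $W_j$ so that~\eqref{orderj} holds and $\la R_{j+1},Q\ra=0$.

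For $j=1$, Lemma~\ref{lem:Z}(i) gives $W_1$. It does not depend on $\sigma$, since $\beta_1$ and $\hat f_1$ are constants.
Then $R_2=\ell^3(2-\Lambda)W_1+10(Q^3W_1^2)'$ is orthogonal to $Q$ by~\eqref{flux}.

Let $j\geq2$. The term $R_j$ is already known, and it is orthogonal to $Q$.
So, for any polynomial $p=\xi_{j-1}$, Lemma~\ref{lem:Z}(i), applied to each power of $\sigma$, gives a unique solution $W_j$ of~\eqref{orderj}.
Denoting by dots the terms which do not depend on $p$, we have
\begin{align*}
\mu_{j-1}&=\tfrac12\ell^3(\pa_\sigma+2j-3)p+\cdots,\\
\beta_j&=\ell^2(\pa_\sigma+2j+1)\mu_{j-1}+\cdots,\\
W_j&=-\beta_jP+\hat f_1\big(\tfrac12\ell^{-1}\mu_{j-1}-\tfrac32\ell^2p\big)Y+\cdots,\\
R_{j+1}&=\ell^3(\pa_\sigma+2j-\Lambda)W_j+6\ell^2\mu_{j-1}W_1-\beta_j\Lambda W_1+20(Q^3W_1W_j)'+\cdots .
\end{align*}
As $\hat f_1$ and $W_1$ do not depend on $\sigma$, the condition $\la R_{j+1},Q\ra=0$ is a linear differential equation for $p$,
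with constant coefficients and a polynomial source.
Its leading term is $-\frac12\ell^8\la P,Q\ra\pa_\sigma^3p$, whose coefficient is nonzero by~\eqref{PQ}.
A nonzero differential operator with constant coefficients maps the space of polynomials onto itself.
We may therefore choose a solution $p$, which completes step $j$.

\smallskip
\textbf{Matching.} Let $g$ be a tail, with coefficients $d_{j,n}$. By~\eqref{hat},
\[
\hat g_j|_{y=0}=\eps\ell^{4j-\frac12}d_{j,0}(-2\log\ell-\sigma)+\big(\text{terms determined by $\xi$ and }d_{1,0},\ldots,d_{j-1,0}\big).
\]
We choose the $d_{j,0}$ one after the other so that $\hat g=W^-$ at $y=0$. The polynomial $d_{1,0}$ is constant because $W_1^-$ is.

Now $W^+$ and $\hat f$ both have coefficients which are polynomial in $y$.
They vanish at order zero, solve $\cI=0$, and agree at $y=0$.
If they agree up to order $j-1$, then $h=W_j^+-\hat f_j$ satisfies $\pa_y^3h=\pa_yh$.
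Being a polynomial, $h$ is independent of $y$, and so $h=0$.
Thus $W^+=\hat f$. The same argument gives $W^-=\hat g$.
\end{proof}

\subsection{Approximate multi-bubble}

For $0\leq k\leq K$, let
\begin{equation}\label{alpha}
\alpha_k=-\frac12\|Q\|_{L^1}\sum_{j=1}^k\eps_j\ell_j^{-\frac12}.
\end{equation}
For the functions $\lambda_k$ and $x_k$ constructed below, we set
\[
y_k=\frac{x-x_k}{\lambda_k},\qquad[g]_k=\eps_k\lambda_k^{-\frac12}g(y_k),\qquad Q_k=[Q]_k,\qquad
\Omega=\{x\,:\,|x-x_k|\geq1\text{ for all }k\}.
\]
The map $g\mapsto[g]_k$ is an isometry of $L^2$.
By~\eqref{param} below, $\|[g]_k\|_{H^m_t}$ is comparable to $\|g\|_{H^m}$,
and $|x-x_k|\geq1$ implies $|y_k|\gtrsim|x|+t^{-1}$. Hence, for $g$ in a bounded subset of $\cS$ and for all $m,N$,
\begin{equation}\label{far}
|\pa_x^m[g]_k|\lesssim(|x|+t^{-1})^{-N}\qquad\text{for }|x-x_k|\geq1 .
\end{equation}
We use this without comment to discard the interactions between localized terms attached to different bubbles.

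\begin{proposition}\label{prop:V}
There exist $t_0>0$, smooth functions $\lambda_k,x_k$ on $(0,t_0]$, and a function $V$ which is smooth on $(0,t_0]$ with values in every $H^m$,
such that the following hold for all $m\geq0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{Parameters:}
\begin{equation}\label{param}
\dot x_k=\lambda_k^{-2},\quad x_k=-\ell_k^{-2}t^{-1}+O(1),\quad\lambda_k=\ell_kt+O(t^2),\quad\dot\lambda_k=\ell_k+O(t).
\end{equation}
\item \emph{Error:} the function $\Psi=\cE(V)$ satisfies $\|\Psi\|_{H^m}=O(t^\infty)$.
\item \emph{Away from the bubbles:} on $\Omega$,
\begin{equation}\label{out}
|\pa_x^mV|\lesssim(|x|+t^{-1})^{-\frac32-m}.
\end{equation}
\item \emph{Near the bubbles:} $V=[w_k]_k$, where $w_k=Q+t^2P_k+r_k$ and, for $|\lambda_ky|\leq2$,
\begin{equation}\label{in}
|r_k|\lesssim t^{\frac72}(1+|y|),\qquad|\pa_y^{m+1}r_k|\lesssim t^{\frac72}.
\end{equation}
The function $P_k\in\cZ$ does not depend on $t$, and
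\begin{equation}\label{Pk}
(LP_k)'=-\ell_k^3\Lambda Q,\qquad P_k^+=\eps_k\ell_k^{\frac72}\alpha_{k-1},\qquad P_k^-=\eps_k\ell_k^{\frac72}\alpha_k .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_0=0$. For $k=1,\ldots,K$, apply Proposition~\ref{prop:cross} with $(\ell,\eps,f)=(\ell_k,\eps_k,f_{k-1})$,
and call $f_k$ the resulting tail $g$.
We write $\xi$ and $W$ for the series of the $k$-th step, and set $P_k=W_1$.
By~\eqref{hat2} and~\eqref{jump}, the leading constants of $f_{k-1}$ and $f_k$ differ by $\frac12\eps_k\ell_k^{-1/2}\|Q\|_{L^1}$.
By induction, $f_k$ starts with $\alpha_k|x|^{-3/2}$, and~\eqref{Pk} holds.

\smallskip
\textbf{Summation.} We use Borel's procedure. Let $g$ be a series with coefficients in $\R$ or $\cS$, and set
$\tilde g(t)=\sum_j\chi(t/\tau_j)t^{2j}g_j(\log t)$.
We choose $\tau_j\downarrow0$ so fast that, for $i\leq j$, the image of the $j$-th term by $D^i$ is at most $2^{-j}t^{2j-1}$ in the first $j$ seminorms.
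Then, in every seminorm,
\begin{equation}\label{borel}
D^i\Big(\tilde g-\sum_{j\leq n}t^{2j}g_j(\log t)\Big)=O(t^{2n+1})\qquad\text{for all }i,n .
\end{equation}
Let $S_k$ be such a sum of $W^\circ$. Define $x_k$ and $\lambda_k$ by~\eqref{traj}, with $\tilde\xi$ in place of $\xi$.
By Taylor's formula, $\lambda_k/t$ and $\lambda_k^2\dot\lambda_k$ admit the expansions $\mu$ and $\beta$ in the sense of~\eqref{borel}.
This proves (i).

Similarly, multiply the terms of $f_k$ with $2j+3n=N$ by $\chi(1/(\tau_Nx))$, where $\tau_N\downarrow0$ fast enough.
Their sum $F_k$ is smooth on $[0,1]\times(-\infty,0)$ and vanishes near $x=0$. We extend it by zero.
If $f_{k,N}$ denotes the sum of the terms of $f_k$ with $2j+3n\leq N$, then
\begin{equation}\label{borel2}
\pa_t^i(x\pa_x)^m(F_k-f_{k,N})=O(|x|^{-N})\qquad\text{as }x\to-\infty,
\end{equation}
for all $i,m,N$, uniformly in $t$.
Thus $|\pa_x^mF_k|\lesssim|x|^{-3/2-m}$, and $\cE(F_k)$ and its derivatives decay faster than any power of $|x|$.
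With $F_0=0$, we define
\[
V=\sum_{k=1}^K\Big(\Theta(y_k)(F_k-F_{k-1})+[S_k]_k\Big).
\]

\textbf{Estimates on $\Omega$.} We have $x_K<\cdots<x_1$, with gaps of order $t^{-1}$.
On each component of~$\Omega$, the first part of $V$ telescopes to $F_j$, where $j$ is the number of centers on the right.
If $j\geq1$, then $-x\gtrsim t^{-1}$ on this component.
The terms $[S_k]_k$ satisfy~\eqref{far}, and so do their time derivatives, by~\eqref{borel}.
This proves (iii), and (ii) on $\Omega$.

\smallskip
\textbf{Estimates for $|x-x_k|\leq2$.} Here $|y|\lesssim t^{-1}$, where $y=y_k$.
Since $W^+=\widehat{f_{k-1}}$ and $W^-=\widehat{f_k}$, the bound on the degrees in~\eqref{hat2} gives, for $j\geq1$,
\begin{equation}\label{Wj}
\big|D^i\pa_y^m(t^{2j}W_j)\big|\lesssim t^{2j-\frac12}(1+|y|)^{j-1-m}\lesssim t^j .
\end{equation}
The factor $t^{-1/2}$ accounts for the powers of $\log t$.
Up to a term which is $O(t^\infty)$ with all its derivatives,
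\[
w_k=\eps_k\lambda_k^{\frac12}\Big(\Theta(y)F_k(t,x_k+\lambda_ky)+(1-\Theta(y))F_{k-1}(t,x_k+\lambda_ky)\Big)+S_k .
\]
By~\eqref{borel2}, we may replace $F_k$ and $F_{k-1}$ by finite parts of their series.
Since $X=-tx=\ell_k^{-2}+O(t)$ in this region, Taylor's formula and~\eqref{borel} justify the expansion~\eqref{hat} of these finite sums.
Both operations can be carried out with an error which is an arbitrarily high power of $t$, together with any given number of derivatives.
The terms of order $j>n$ in the result are bounded as in~\eqref{Wj}. Therefore,
\begin{equation}\label{wexp}
D^i\pa_y^m\Big(w_k-\sum_{j\leq n}t^{2j}W_j\Big)=O(t^{n+1})\qquad\text{for all }i,m,n .
\end{equation}
Taking $n=3$ and using the first bound in~\eqref{Wj} for $j=2,3$, we get~\eqref{in}.

Finally, in $\cI(w_k)$, replace $w_k$, $\lambda_k/t$ and $\lambda_k^2\dot\lambda_k$ by their expansions up to order $n$.
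The error is $O(t^{n+1})$.
The terms of order $j\leq n$ cancel because $\cI(W)=0$.
Finitely many terms of order $j>n$ remain, and each of them is $O(t^{2j-1}(1+|y|)^j)=O(t^n)$.
The same holds for the derivatives in $y$. As $n$ is arbitrary, \eqref{inner} gives (ii) in this region.
\end{proof}

\begin{lemma}[Mass and energy of $V$]\label{lem:rho}
The function $\rho=V-\sum_kQ_k$ satisfies, for all $m\geq0$,
\begin{equation}\label{rho}
\|\rho\|_{H^1}\lesssim t,\qquad\|\pa_x^m\rho\|_{L^\infty}\lesssim t^{\frac32-m}.
\end{equation}
Moreover, as $t\downarrow0$,
\begin{equation}\label{ME}
\|V\|_{L^2}^2\to K\|Q\|_{L^2}^2,\qquad E(V)\to\frac14\sum_k\ell_k^2(\alpha_k^2-\alpha_{k-1}^2).
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$, the bounds~\eqref{rho} follow from~\eqref{out}.
The interval $|\lambda_ky|\leq2$ has length $O(t^{-1})$, and on it $t^2P_k+r_k$ and its derivatives are $O(t^2)$.
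Since $P_k'\in\cS$, its first derivative is also $O(t^2)$ in $L^2$, by~\eqref{in}.
After rescaling, we obtain~\eqref{rho}, and hence the limit of the mass.

Next, we expand $E$ at $\sum_kQ_k$, using $E(Q_k)=0$ and $\pa_{xx}Q_k+Q_k^5=\lambda_k^{-2}Q_k$.
The terms which are at least quadratic in $\rho$ are controlled by
$\int\big((\pa_x\rho)^2+\sum_kQ_k^4\rho^2+\rho^6\big)\lesssim t^2$. Thus
\[
E(V)=-\sum_k\lambda_k^{-2}\la Q_k,\rho\ra+O(t^2)=-\sum_k\ell_k^{-2}\la P_k,Q\ra+O(t).
\]
By~\eqref{jump} and~\eqref{Pk}, $\la P_k,Q\ra=\frac14\ell_k^4(\alpha_{k-1}^2-\alpha_k^2)$.
\end{proof}

\subsection{Modulation around the approximate multi-bubble}

Consider the operators
\[
\cL f=\pa_tf+\pa_x(\pa_{xx}f+5V^4f),\qquad\cL^\dagger g=\pa_tg+\pa_{xxx}g+5V^4\pa_xg .
\]
They satisfy $\cL\pa_x=\pa_x\cL^\dagger$ and $\frac d{dt}\la f,g\ra=\la\cL f,g\ra+\la f,\cL^\dagger g\ra$.
We attach two functions to each bubble:
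\[
G_k=\chi(x-x_k)(\pa_{xx}V+V^5),\qquad Z_k=\lambda_k^{-1}\big[\Lambda Q+t^2yP_k'\big]_k .
\]
The function $-G_k$ is the localized gradient of the energy.
The directions $\pa_xG_k$ and $Z_k$ correspond to translating the $k$-th bubble in time and to rescaling it.
Note that $yP_k'$ and $\tilde P_k:=P_k''+5Q^4P_k$ belong to $\cS$.

\begin{lemma}\label{lem:GZ}
For all $m\geq0$,
\begin{gather}
\lambda_k^2G_k=[Q+t^2\tilde P_k]_k+O_m(t^3),\label{G}\\
\|\cL^\dagger G_k\|_{H^m}\lesssim t^{\frac32},\label{LG}\\
\cL Z_k=\frac2{\lambda_k}\pa_xG_k-\frac1{2t}Z_k+O_m(t^{-1}).\label{LZ}
\end{gather}
\end{lemma}

\begin{proof}
We have $\lambda_k^2G_k=[\chi(\lambda_ky)(\pa_{yy}w_k+w_k^5)]_k$ and
\[
\pa_{yy}w_k+w_k^5-Q-t^2\tilde P_k=\pa_{yy}r_k+5Q^4r_k+\Gamma(Q,t^2P_k+r_k).
\]
By~\eqref{in}, the right-hand side and its derivatives are $O(t^{7/2})$ on the support of the cutoff, which has length $O(t^{-1})$.
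This proves~\eqref{G}.

A direct computation gives $\cL^\dagger(\pa_{xx}V+V^5)=(\pa_{xx}+5V^4)\Psi$, which is $O(t^\infty)$ in $H^m$.
The terms in which $\chi(x-x_k)$ is differentiated are supported in $1\leq|x-x_k|\leq2$.
There, $\pa_{xx}V+V^5$ and its $x$-derivatives are $O(t^{7/2})$ by~\eqref{out}.
Since $|\dot x_k|\lesssim t^{-2}$, we get~\eqref{LG}.

Let $z=\Lambda Q+t^2yP_k'$. Then $\lambda_k^4\cL Z_k=[h]_k$, where
\[
h=\lambda_k^3\pa_tz-\lambda_k^2\dot\lambda_k(\Lambda+1)z+\pa_y(\pa_{yy}z-z+5w_k^4z).
\]
We use~\eqref{param}, and~\eqref{in} for $|\lambda_ky|\leq2$.
Elsewhere $z$ is negligible, while $w_k$ and its $y$-derivatives are bounded by~\eqref{rho}. We find, in $H^m$,
\[
h=2Q'-t^2\Big(\ell_k^3(\Lambda+1)\Lambda Q+\big(L(yP_k')-20Q^3P_k\Lambda Q\big)'\Big)+O(t^3).
\]
Every smooth function $f$ satisfies $L(yf')-20Q^3f\Lambda Q=(\Lambda+\frac32)Lf-2f$.
Since $\pa_y\Lambda=(\Lambda+1)\pa_y$ and $(LP_k)'=-\ell_k^3\Lambda Q$, it follows that
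\[
h=2Q'+t^2\big(2P_k'+\tfrac32\ell_k^3\Lambda Q\big)+O(t^3)=2(Q+t^2\tilde P_k)'-\frac{\lambda_k^3}{2t}z+O(t^3),
\]
where we used $\tilde P_k=P_k-LP_k$. Together with~\eqref{G}, this is~\eqref{LZ}.
\end{proof}

For real numbers $a_k,b_k$, let
\begin{equation}\label{zeta}
\zeta=\sum_k(a_k\pa_xG_k+b_kZ_k).
\end{equation}
By~\eqref{G} and the definition of $Z_k$,
\begin{equation}\label{lead}
\lambda_k^3\pa_xG_k=[Q']_k+O_m(t^2),\qquad\lambda_kZ_k=[\Lambda Q]_k+O_m(t^2).
\end{equation}
Moreover, $\la Q',y\Lambda Q\ra=\|\Lambda Q\|_{L^2}^2$, and $\la Q',\Lambda Q\ra=\la\Lambda Q,y\Lambda Q\ra=0$ by parity.
So the linear map
\begin{equation}\label{matrix}
\big(\lambda_k^{-3}a_k,\ \lambda_k^{-1}b_k\big)_k\longmapsto\big(\la\zeta,[y\Lambda Q]_k\ra,\ \la\zeta,[\Lambda Q]_k\ra\big)_k
\end{equation}
equals $\|\Lambda Q\|_{L^2}^2\mathrm{Id}+O(t^2)$, and has a bounded inverse.
Consequently, for $t$ small, every $\e\in H^1$ has a unique decomposition
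\begin{equation}\label{ortho}
\e=\zeta+\eta,\qquad\la\eta,[y\Lambda Q]_k\ra=\la\eta,[\Lambda Q]_k\ra=0\quad\text{for all }k,
\end{equation}
with $\zeta$ of the form~\eqref{zeta}. This decomposition is linear in $\e$ and smooth in $t$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem is deduced in Section~\ref{sec:conclusion} from the following uniform estimate.

\begin{proposition}\label{prop:unif}
There exist $T_0>0$ and a continuous function $\omega(t)=O(t^\infty)$ on $(0,T_0]$ with the following property.
For every $T\in(0,T_0)$, the solution of~\eqref{kdv} with $u(T)=V(T)$ exists on $[T,T_0]$, and
\[
\|u(t)-V(t)\|_{H^1}\leq\omega(t)\qquad\text{for all }t\in[T,T_0].
\]
\end{proposition}

\subsection{The bootstrap setting}

From now on, neither the constants nor the smallness of $T_0$ depend on $T$.
The solution $u$ is smooth with values in every $H^m$ as long as it exists, which justifies the computations below.
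We decompose $\e=u-V$ as in~\eqref{ortho}, and set
\[
q_k=\lambda_k\la\e,G_k\ra,\qquad \cN^2=\|\eta\|_{H^1_t}^2+\sum_k(a_k^2+b_k^2+q_k^2)+\|\Psi\|_{H^1}^2 .
\]
Note that $\cN(T)=\|\Psi(T)\|_{H^1}\leq\frac12T^{10}$ for $T_0$ small.
We work on an interval $[T,T^*]\subset[T,T_0]$ on which $u$ exists and
\begin{equation}\label{BS}
\cN(t)\leq t^{10}.
\end{equation}
By~\eqref{lead}, and since $|\pa_x^mV|\lesssim t^{-1/2-m}$ by~\eqref{rho}, we have on this interval
\begin{equation}\label{small}
\|\zeta\|_{H^m_t}+\|\e\|_{H^1_t}\lesssim t^{-3}\cN\leq t^7,\qquad
\|\Gamma(V,\zeta)\|_{H^2_t}+\|\Gamma(V,\e)\|_{L^2}\lesssim t^{-8}\cN^2\leq t^2\cN .
\end{equation}

We use the equation in two forms. First, $\cL\e=-\Psi-\pa_x\Gamma(V,\e)$. For a test function $g(t,x)$, this gives
\begin{equation}\label{test}
\frac d{dt}\la\e,g\ra=\la\e,\cL^\dagger g\ra+O\big(\cN\|g\|_{H^1_t}\big).
\end{equation}
Second, let
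\[
U=V+\zeta,\qquad\Phi=(U+\eta)^5-U^5,\qquad\Pi=\tfrac16\big((U+\eta)^6-U^6-6U^5\eta\big).
\]
Since $u=U+\eta$,
\begin{equation}\label{eta}
\pa_t\eta+\pa_x(\pa_{xx}\eta+\Phi)+\cE(U)=0 .
\end{equation}
We have $\cE(U)=\Psi+\cL\zeta+\pa_x\Gamma(V,\zeta)$. Hence, by~\eqref{LG}, \eqref{LZ} and~\eqref{small},
\begin{equation}\label{EU}
\cE(U)=\sum_k(A_k\pa_xG_k+B_kZ_k)+O_1(t^{-1}\cN),\qquad A_k=\dot a_k+\frac{2b_k}{\lambda_k},\quad B_k=\dot b_k-\frac{b_k}{2t}.
\end{equation}
Finally, \eqref{rho} and~\eqref{small} give the pointwise bounds
\begin{equation}\label{U}
\Big|\pa_x^m\Big(U-\sum_kQ_k\Big)\Big|\lesssim t^{\frac32-m}.
\end{equation}
As $|Q_k|\lesssim t^{-1/2}$ and $|\eta|\lesssim t^9$, they imply
\begin{equation}\label{Phi}
\Phi=5\sum_kQ_k^4\eta+O(|\eta|),\qquad2\Pi=5\sum_kQ_k^4\eta^2+O(\eta^2),\qquad|\Gamma(U,\eta)|\lesssim t^{-\frac32}\eta^2 .
\end{equation}

\subsection{Estimates on the parameters}

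\begin{lemma}\label{lem:mod}
There are constants $\kappa_k\in\R$ such that
\begin{gather}
|A_k|+t^2|B_k|\lesssim\cN,\qquad|\dot a_k|+|\dot q_k|\lesssim t^{-1}\cN,\label{mod}\\
\lambda_k^{-1}\la\eta,Q_k\ra=q_k-\kappa_kb_k+O(t\cN).\label{etaQ}
\end{gather}
\end{lemma}

\begin{proof}
Let $g$ be $\Lambda Q$ or $y\Lambda Q$. We differentiate $\la\eta,[g]_k\ra=0$ and use~\eqref{eta}.
Since $\|\pa_t[g]_k\|_{L^2}\lesssim t^{-3}$ and $|\Phi|\lesssim t^{-2}|\eta|$, an integration by parts gives
$|\la\cE(U),[g]_k\ra|\lesssim t^{-3}\cN$.
By~\eqref{EU} and the invertibility of~\eqref{matrix}, $t^{-3}|A_k|+t^{-1}|B_k|\lesssim t^{-3}\cN$.
The bound on $\dot a_k$ follows.
Next, by~\eqref{test}, \eqref{G}, \eqref{LG} and~\eqref{small},
\[
|\dot q_k|\lesssim t^{-1}|q_k|+t\big(t^{\frac32}\|\e\|_{L^2}+t^{-2}\cN\big)\lesssim t^{-1}\cN .
\]

For~\eqref{etaQ}, we insert $\e=\eta+\zeta$ in the definition of $q_k$.
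By~\eqref{G}, $\lambda_k\la\eta,G_k\ra=\lambda_k^{-1}\la\eta,Q_k\ra+O(t\cN)$.
We have $\la\pa_xG_j,G_k\ra=0$ for all $j$, and $\la Z_j,G_k\ra=O(t^\infty)$ for $j\neq k$.
Since $\la\Lambda Q,Q\ra=0$, we also get from~\eqref{G}
\[
\lambda_k\la Z_k,G_k\ra=\kappa_k+O(t),\qquad\kappa_k=\ell_k^{-2}\big(\la yP_k',Q\ra+\la\Lambda Q,\tilde P_k\ra\big).\qedhere
\]
\end{proof}

Estimate~\eqref{mod} only gives $|\dot b_k|\lesssim t^{-2}\cN$, which is too weak for a Gronwall argument.
We recover $b_k$ from the conservation of $\int u$ instead.
Let $0<\delta<1$ satisfy $4\delta\leq|\ell_j^{-2}-\ell_k^{-2}|$ for all $j\neq k$, and set
\[
\theta_k=\chi\big(\delta^{-1}t(x-x_k)\big),\qquad J_k=t^{\frac12}\la\e,\theta_k\ra .
\]

\begin{lemma}\label{lem:J}
There are a constant $C$ independent of $\delta$, and a constant $C_\delta$, such that
\begin{equation}\label{J}
b_k^2\leq C\big(J_k^2+\delta\|\eta\|_{L^2}^2\big)+C_\delta t^2\cN^2,\qquad|J_k|+t|\dot J_k|\leq C_\delta\cN .
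\end{equation}
\end{lemma}

\begin{proof}
In this proof, the implicit constants may depend on $\delta$.
The function $\theta_k$ is constant on the support of each $G_j$, so $\la\pa_xG_j,\theta_k\ra=0$.
Since $\int\Lambda Q=-\frac12\|Q\|_{L^1}$, we get
\[
J_k=t^{\frac12}\la\eta,\theta_k\ra-\tfrac12\eps_k\ell_k^{-\frac12}\|Q\|_{L^1}b_k+O(t\cN),\qquad
t^{\frac12}|\la\eta,\theta_k\ra|\leq2\delta^{\frac12}\|\eta\|_{L^2}.
\]
This gives the bounds on $b_k$ and $J_k$.
The function $\cL^\dagger\theta_k$ is $O(t^{-1})$.
Its support has measure $O(t^{-1})$ and lies at distance $\gtrsim t^{-1}$ from all the centers.
There, $\zeta$ is $O(t^\infty)\cN$, so $|\la\e,\cL^\dagger\theta_k\ra|\lesssim t^{-3/2}\cN$.
As $\|\theta_k\|_{H^1_t}\lesssim t^{-1/2}$, the bound on $\dot J_k$ follows from~\eqref{test}.
\end{proof}

\subsection{Energy estimate}

Fix smooth functions $\psi_1,\ldots,\psi_K$ with compactly supported derivatives,
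such that $\sum_k\psi_k^2=1$ and $\psi_k=1$ near $-\ell_k^{-2}$. The weight
\[
\ph(t,x)=\sum_k\lambda_k^{-2}\psi_k^2(tx)
\]
is equal to the speed $\lambda_k^{-2}$ for $|x-x_k|\leq1$.
It satisfies $|\pa_x^m\ph|\lesssim t^{m-2}$ and $|\pa_t\ph|\lesssim t^{-3}$. We define
\[
\cH=t^2\int\big((\pa_x\eta)^2+\ph\eta^2-2\Pi\big),\qquad\cG=\cH-\sum_k\ell_k^{-2}\big(4b_kq_k-2\kappa_kb_k^2\big).
\]
These functionals do not involve $\delta$.

\begin{lemma}\label{lem:energy}
There are $c,C>0$ such that
\begin{equation}\label{energy}
\cH\geq c\|\eta\|_{H^1_t}^2-Ct^2\cN^2,\qquad|\dot\cG|\leq Ct^{-1}\cN^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Coercivity.} Define $g_k$ by $\psi_k(tx)\eta=[g_k]_k$. By~\eqref{Phi} and $\sum_k\psi_k^2=1$,
\[
\cH=\sum_k\frac{t^2}{\lambda_k^2}\la Lg_k,g_k\ra+O\big(t^2\|\eta\|_{L^2}^2\big),\qquad\sum_k\|g_k\|_{H^1}^2\gtrsim\|\eta\|_{H^1_t}^2 .
\]
By~\eqref{ortho} and~\eqref{etaQ}, the scalar products of $g_k$ with $Q$, $\Lambda Q$ and $y\Lambda Q$ are $O(t\cN)$.
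The lower bound thus follows from~\eqref{coer}.

\smallskip
\textbf{Time variation.} We denote derivatives by subscripts.
Let $M=-\eta_{xx}+\ph\eta-\Phi$, so that~\eqref{eta} reads $\eta_t=M_x-(\ph\eta)_x-\cE(U)$.
For $\pa=\pa_t$ or $\pa_x$, we have $\pa\Pi=\Phi\,\pa\eta+\Gamma(U,\eta)\,\pa U$. Integrating by parts, we obtain
\begin{multline}\label{dH}
\frac d{dt}(t^{-2}\cH)=\int\Big(-3\ph_x\eta_x^2+(\ph_t+\ph_{xxx})\eta^2+2\ph_x(\eta\Phi-\Pi)\Big)\\
-2\int(U_t+\ph U_x)\Gamma(U,\eta)-2\la\cE(U),M\ra .
\end{multline}
The first integral is $O(t^{-3}\cN^2)$, by the bounds on $\ph$ and~\eqref{Phi}.
For the second one, note that $\|\cE(U)\|_{L^\infty}\lesssim t^{-7/2}\cN\leq1$ by~\eqref{EU} and~\eqref{mod}.
Using~\eqref{U} and the equation of $Q$, we get
\[
U_t+\ph U_x=\cE(U)-(U_{xx}+U^5)_x+\ph U_x=\sum_k(\ph-\lambda_k^{-2})\pa_xQ_k+O(t^{-\frac32})=O(t^{-\frac32}).
\]
By~\eqref{Phi}, the second integral is also $O(t^{-3}\cN^2)$. As $|\cH|\lesssim\cN^2$, \eqref{dH} reduces to
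\begin{equation}\label{dH2}
\dot\cH=-2t^2\la\cE(U),M\ra+O(t^{-1}\cN^2).
\end{equation}

By~\eqref{Phi}, for $f\in H^1$ and for a fixed $g\in\cS$,
\[
t^2|\la f,M\ra|\lesssim\|f\|_{H^1_t}\cN,\qquad\lambda_k^2\la[g]_k,M\ra=\la[Lg]_k,\eta\ra+O(t^2\cN).
\]
The first bound shows that the remainder in~\eqref{EU} contributes $O(t^{-1}\cN^2)$ to~\eqref{dH2}.
Next, we combine both bounds with~\eqref{lead}. Since $LQ'=0$ and $L\Lambda Q=-2Q$, and by~\eqref{etaQ},
\[
t^2\la\pa_xG_k,M\ra=O(t^{-1}\cN),\qquad t^2\la Z_k,M\ra=-2\ell_k^{-2}(q_k-\kappa_kb_k)+O(t\cN).
\]
By~\eqref{mod}, and since $B_k=\dot b_k+O(t^{-1}\cN)$, we arrive at
\[
\dot\cH=4\sum_k\ell_k^{-2}\dot b_k(q_k-\kappa_kb_k)+O(t^{-1}\cN^2).
\]
The terms containing $\dot b_k$ cancel in $\dot\cG$, so that $\dot\cG=-4\sum_k\ell_k^{-2}b_k\dot q_k+O(t^{-1}\cN^2)$.
We conclude with the bound on $\dot q_k$ in~\eqref{mod}.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

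\begin{proof}[End of the proof of Proposition~\ref{prop:unif}]
By Lemma~\ref{lem:energy}, with constants independent of $\delta$,
\[
\cG-\sum_kb_k^2\geq c\|\eta\|_{H^1_t}^2-C\sum_k(b_k^2+q_k^2)-Ct^2\cN^2 .
\]
On the right-hand side, we estimate $b_k^2$ by~\eqref{J}.
We fix $\delta$ so small that the resulting multiple of $\delta\|\eta\|_{L^2}^2$ is at most $\frac c2\|\eta\|_{H^1_t}^2$.
For $C_1$ large and $T_0$ small, the functional
\[
\cF=\cG+C_1\sum_k(a_k^2+q_k^2+J_k^2)
\]
then satisfies $\cN^2\lesssim\cF+\|\Psi\|_{H^1}^2$.
By~\eqref{mod}, \eqref{J} and~\eqref{energy}, $|\dot\cF|\lesssim t^{-1}\cN^2$. Hence, for some $C_0>0$,
\[
\dot\cF\leq\frac{C_0}t\big(\cF+\|\Psi\|_{H^1}^2\big),\qquad\cF(T)=0 .
\]
By Gronwall's lemma, on $[T,T^*]$,
\[
\cN^2(t)\leq\omega_0^2(t):=C\|\Psi(t)\|_{H^1}^2+Ct^{C_0}\int_0^t\tau^{-C_0-1}\|\Psi(\tau)\|_{H^1}^2\,d\tau .
\]
The function $\omega_0$ does not depend on $T$, and it is $O(t^\infty)$ by Proposition~\ref{prop:V}(ii).
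We decrease $T_0$ so that $\omega_0\leq\frac12t^{10}$ on $(0,T_0]$.
Then~\eqref{BS} is strictly improved, and $\|\e\|_{H^1}\leq Ct^{-4}\omega_0$ by~\eqref{small}.
By continuity and the continuation criterion, we may take $T^*=T_0$.
The proposition follows with $\omega=Ct^{-4}\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_n$ be the solutions given by Proposition~\ref{prop:unif} for a sequence $T_n\downarrow0$.
Fix $\tau\in(0,T_0)$. For $n$ large, $u_n$ is bounded in $H^1$ on $[\tau,T_0]$, uniformly in $n$.
We apply the identity
\[
\frac d{dt}\int u_n^2g=\int\Big(-3(\pa_xu_n)^2g'+u_n^2g'''+\frac53u_n^6g'\Big)
\]
with $g(x)=1-\chi(x/r)$ and $r\geq1$. This gives
\[
\int_{|x|>2r}u_n^2(T_0)\leq2\int_{|x|>r}V^2(\tau)+2\omega^2(\tau)+\frac{C_\tau}r .
\]
The right-hand side is arbitrarily small if $\tau$ is small and then $r$ is large.
The sequence $u_n(T_0)$, which is bounded in $H^1$, is therefore relatively compact in $L^2$.
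Along a subsequence, it converges in $H^{1/2}$ to some $u_0\in H^1$.

Let $u$ be the solution with $u(T_0)=u_0$.
On any interval $[\tau,T_0]$, with $\tau>0$, on which $u$ exists, continuous dependence gives $u_n(t)\to u(t)$ in $H^{1/2}$.
By weak lower semicontinuity of the norm,
\begin{equation}\label{final}
\|u(t)-V(t)\|_{H^1}\leq\omega(t).
\end{equation}
By the continuation criterion, $u$ exists and satisfies~\eqref{final} on the whole of $(0,T_0]$.

Estimates~\eqref{main1} and~\eqref{main2} follow from~\eqref{final}, \eqref{rho} and~\eqref{param}.
Since $\|V\|_{H^1}\lesssim t^{-1}$ and $\omega=O(t^\infty)$, the conserved mass and energy of $u$ are the limits in~\eqref{ME}.
By~\eqref{alpha},
\[
\frac14\ell_k^2(\alpha_k^2-\alpha_{k-1}^2)=\frac1{16}\|Q\|_{L^1}^2\,\ell_k\bigg(1+2\sum_{j=1}^{k-1}\eps_k\eps_j\sqrt{\frac{\ell_k}{\ell_j}}\bigg),
\]
which gives the formula in~\eqref{main3}.
As in~\cite{CM2}, its sign is obtained by summation by parts. With $\ell_{K+1}=0$,
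\[
E(u)=\frac14\sum_{k=1}^K(\ell_k^2-\ell_{k+1}^2)\alpha_k^2>0,
\]
because $\alpha_1\neq0$.
\end{proof}

\end{document}
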